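# Entrywise Edgeworth Expansions for Eigenvectors of Low-Rank Random Matrices down to the Spectral Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study one entry of a spiked eigenvector of an $n\times n$ low-rank symmetric matrix observed with independent, heteroskedastic and possibly sparse noise. Xie and Zhang obtained a second-order stochastic expansion and an Edgeworth expansion for this entry when the signal-to-noise ratio $\theta$ grows polynomially in $n$. Their error contains $\theta^{-2}$, and for random graphs they add artificial Gaussian noise. We prove an Edgeworth expansion that remains valid down to any fixed distance from the Baik–Ben Arous–Péché (BBP) threshold. Its error is $(\log n)^Cq^{-2}$, where $q^2$ is the effective number of nonzero entries in a row, and the exponent of $q$ is optimal. No smoothness of the noise is needed when $\theta\le cq/\sqrt{\log q}$, and this bound is sharp up to the constant. Beyond it, we give an approximation that also covers lattice noise. For Erdős–Rényi graphs the classical expansion fails, and we compute the missing oscillating term.

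## 1 Introduction

### 1.1 Background

In network analysis and matrix denoising, an entry of a leading eigenvector estimates a latent feature of one vertex or one row. Inference for that feature usually rests on a central limit theorem. An Edgeworth expansion gives the first correction to the normal law, which is the starting point for more accurate inference.

Xie and Zhang [22] initiated this theory for the model $A=P+H$, with $P$ of low rank and $H$ a noise matrix. Scale $H$ so that its norm is of order one and its entries are at most $1/q$. Dense bounded noise has $q\asymp\sqrt n$, and a sparse random graph has $q^2$ comparable to its average degree. Let $\theta$ be the size of the spike.

Theorem 4.3 of [22] assumes that $q\ge n^{1/3}$, that $\theta\asymp n^\beta$ with $0<\beta\le1/2$, that $\theta q\gtrsim\sqrt n$, and that all spikes are comparable. Its error includes $\theta^{-2}+q^{-2}$, while the Edgeworth correction has size $q^{-1}$. For dense noise it therefore resolves the correction only when $\theta\gg n^{1/4}$. Random graphs are covered only after the statistic is smoothed artificially.

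### 1.2 Overview

One would like an expansion with error $q^{-2}$ for every spike that produces an outlier eigenvalue and for every noise law. We determine how far this is true, up to logarithmic factors. With a corrected center and scale, the studentized entry $T_{ik}$ satisfies
$$
\sup_x\Big|\mathbb P(T_{ik}\le x)-\Phi(x)-\frac{2x^2+1}{6}\phi(x)\varkappa_{ik}\Big|\le\frac{(\log n)^C}{q^2}.
$$
The ratio $\theta$ may stay bounded, $q$ may be polylogarithmic, and the spikes may have different orders. For $\theta\le cq/\sqrt{\log q}$ the noise law is arbitrary. For larger $\theta$ a weak nonlattice condition suffices (Theorem 4.2).

Without such a condition the statement is false, already for Erdős–Rényi graphs. Theorem 4.3 and Corollary 4.4 give its replacement. The proofs rest on two stochastic expansions that sharpen Theorem 3.1 of [22].

### 1.3 Related work

First-order entrywise expansions and Berry–Esseen bounds appear in [1, 2, 21]. Fan et al. [10, 11] prove asymptotic normality for strong spikes. The latter paper and Liu, Wang and Wang [16] use the quadratic vector equation to describe the bias caused by heterogeneous variances. The threshold for outliers goes back to [4], and fluctuations of singular vectors at bounded signal-to-noise ratio are studied in [6]. Ferreira and Metz [12] derive the limiting law of eigenvector entries under inhomogeneous noise. To our knowledge, [22] is the only earlier Edgeworth expansion for these entries.

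We use several known ideas.

- Leave-one-out analysis of eigenvectors is developed in [1], and our resolvent estimates follow the usual pattern for local laws [9].
- Contour expansions to all orders are classical [14]. Rowwise versions for matrix completion are in [20].
- Self-smoothing by a second-order term is due to [23] and [22]. The Gaussian term in Theorem 4.3 is the one identified in [22].
- Klartag and Sodin [15] showed that random weights remove lattice effects.
- Restricting a quadratic form to a subset of indices is a standard device for $U$-statistics [7].

Here the random weights are the entries of a leave-one-out eigenvector. Their randomness grows as the signal weakens, so weak signals smooth the statistic more.

### 1.4 Organization

Section 2 describes the model and Section 3 gives the stochastic expansions. Section 4 treats the bias, the Edgeworth expansion and lattice noise. Section 5 lists what remains open. Proofs are in the Supplement.

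### 1.5 Notations

Put $L=\log n$. Constants $c,C$ depend only on the parameters $d,C_0,\delta$ below, and on any exponent declared fixed. We write $X\prec Y$, or $X=O_\prec(Y)$, if for every fixed $a\ge2$ there is $C$ such that
$$\mathbb P(|X|>L^CY)\le e^{-L^a}\quad\text{whenever } q\ge L^C.$$
Such bounds are uniform over indices and apply entrywise to vectors. "With high probability" (w.h.p.) has the corresponding meaning. The norm $\|\cdot\|$ is Euclidean or spectral, $\|U\|_{2\to\infty}$ is the largest row norm of $U$, and $\|t\|_{\mathbb T}=\operatorname{dist}(t,2\pi\mathbb Z)$. The standard normal distribution function and density are $\Phi$ and $\phi$.

## 2 Model setup

Let $A=P+H$, where $P=U\Lambda U^\top$ has fixed rank $d$. Here $U=(u_1,\dots,u_d)$ has orthonormal columns, $\Lambda=\operatorname{diag}(\lambda_1\ge\dots\ge\lambda_d)$, and $\|P\|\le n^{C_0}$. Our matrices are those of [22] divided by $\sqrt{n\rho_n}$.

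**Assumption 1.** $H$ is symmetric with independent centered entries on and above the diagonal. They satisfy $s_{jl}:=\mathbb EH_{jl}^2\le C_0/n$ and $|H_{jl}|\le1/q$, where $1\le q\le C_0\sqrt n$.

Under the moment condition of [22], Markov's inequality gives $|H_{jl}|\le C/q$ with superpolynomially small failure probability. Truncating, and restoring mean zero by a tiny atom, changes the law in total variation by a superpolynomially small amount. That setting is thus covered by applying our results to the truncated law.

Put $S=(s_{jl})$, $\kappa_{jl}=\mathbb EH_{jl}^3$ and $\mathcal K=(\kappa_{jl})$. By [3], the quadratic vector equation
$$1/m_j(z)=z-\textstyle\sum_ls_{jl}m_l(z)$$
has a unique solution of the form $m_j(z)=\int\nu_j(dx)/(z-x)$. The $\nu_j$ are symmetric probability measures with uniformly bounded support. Let $[-r_*,r_*]$ be the smallest interval that contains all these supports, and put $M=\operatorname{diag}(m_j)$.

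**Assumption 2.** The function $\det\{M(z)^{-1}-P\}$ has $d$ real zeros $z_1^0>\dots>z_d^0$ with $|z_k^0|\ge r_*+\delta$ and $|z_k^0-z_l^0|\ge\delta\max(|z_k^0|,|z_l^0|)$ for $k\ne l$.

When all row sums of $S$ equal one, $z_k^0=\lambda_k+1/\lambda_k$. The assumption then says that the spikes are separated and that $|\lambda_k|$ exceeds the BBP threshold $1$ by a fixed margin. In general $|z_k^0-\lambda_k|\le r_*$, so Assumptions 1 and 2 of [22] imply it.

**Assumption 3.** $\|U\|_{2\to\infty}\le C_0/\sqrt n$.

Fix $k$ and put $\theta=|z_k^0|$. Replacing $A$ by $-A$ if needed, assume $z_k^0>0$. Define
$$\widetilde M=M+M^2\mathcal KM^2,\qquad F(z)=\Lambda^{-1}-U^\top\widetilde M(z)U.$$
Lemma A.3 shows that $\det F$ has a unique zero $z_k$ near $z_k^0$, and that $A$ has exactly one eigenvalue $\widehat\lambda_k$ there w.h.p. Let $\widehat u_k$ be the corresponding unit eigenvector. Define $\gamma_k\in\mathbb R^d$ and the *center* $\bar u_k$ by
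$$F(z_k)\gamma_k=0,\qquad\gamma_k^\top F'(z_k)\gamma_k=1,\qquad\bar u_k=M(z_k)U\gamma_k.\tag{2.1}$$
Choose signs so that $\lambda_k(\gamma_k)_k\ge0$ and $\gamma_k^\top\Lambda U^\top\widehat u_k\ge0$. For large $\theta$ this is the usual convention $u_k^\top\widehat u_k\ge0$.

Write $\bar w=\sqrt n\,\bar u_k$, and write $m_j$ for $m_j(z_k)$ when no argument is in use. Let $(\sigma_j^2)$ solve the linear system
$$\sigma_j^2=\textstyle\sum_ls_{jl}(\bar w_l^2+m_l^2\sigma_l^2).\tag{2.2}$$
The solution is unique and bounded, by (A.5) below.

**Assumption 4.** $\min_j\sigma_j\ge\delta$.

For polynomially large $\theta$ this is the nondegeneracy condition of [22].

**Example.** Let $d=1$, $s_{jl}=1/n$ and $\mathcal K=0$. Then $z_1m_j=1+\lambda_1^{-2}$, $\bar u_1=(1-\lambda_1^{-2})^{1/2}u_1$ and $\sigma_j=1$.

## 3 Higher-order entrywise eigenvector stochastic expansion

### 3.1 Main results

Let $u^{[r]}$ be the $r$th Taylor coefficient at $t=0$ of the $k$th unit eigenvector of $P+tH$. Put
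$$\mathcal V=-u_ku_k^\top+\sum_{l\ne k}\frac{\lambda_l}{\lambda_k-\lambda_l}u_lu_l^\top .$$
Then $u^{[0]}=u_k$, $u^{[1]}=(I+\mathcal V)Hu_k/\lambda_k$, and
$$u^{[2]}=\lambda_k^{-1}(I+\mathcal V)(H-u_k^\top Hu_k\,I)u^{[1]}-\tfrac12\|u^{[1]}\|^2u_k.$$

**Theorem 3.1.** *Suppose Assumptions 1 and 2 hold. If $\theta\ge C$, $\ell\ge L$ and $q\ge C\ell^2$, then with probability at least $1-n^Ce^{-\ell}$, simultaneously for all $R\ge0$,*
$$\Big\|\widehat u_k-\sum_{r\le R}u^{[r]}\Big\|_\infty\le\psi\,(C/\theta)^{R+1},\qquad\psi:=\|U\|_{2\to\infty}+\sqrt{\ell/n}.$$
*On the same event,*
$$\big\|u^{[2]}-\lambda_k^{-2}(I+\mathcal V-\tfrac12u_ku_k^\top)H^2u_k\big\|_\infty\le C\psi\theta^{-2}\|U^\top HU\|.\tag{3.1}$$

The term subtracted in (3.1) is the second-order term of [22, Theorem 3.1]. That theorem needs polynomial growth of $\theta$ and $\theta\gg\sqrt n\|U\|_{2\to\infty}L^3$. Theorem 3.1 needs neither.

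For bounded $\theta$ no finite truncation is accurate, so we use a different expansion. Fix $i$. Let $H^{(i)}$ be $H$ with row and column $i$ set to zero, and let $h$ be column $i$ of $H$ with its $i$th entry set to zero. Let $(\mu,v)$ be the $k$th outlier eigenpair of $P+H^{(i)}$, with the sign convention above. Put $\mathcal G=(\mu-H^{(i)})^{-1}$. The objects $\mu,v,\mathcal G$ are independent of row $i$.

**Theorem 3.2.** *Under Assumptions 1–3, for $j\ne i$,*
$$\widehat u_{ik}=\frac{(Pv)_i+h^\top v}{\mu-H_{ii}-h^\top\mathcal Gh}+O_\prec\Big(\frac1{\theta n^{3/2}}\Big),\qquad\widehat u_{jk}=v_j+\widehat u_{ik}(\mathcal Gh)_j+O_\prec\Big(\frac1{\theta n^{3/2}}\Big).$$

The entry fluctuates on the scale $1/(\theta\sqrt n)$. Relative to this scale the remainder is $1/n$ for every $\theta$, compared with $\theta^{-2}$ for the second-order expansion.

### 3.2 Proof architecture

Put $G(z)=(z-H)^{-1}$ and $\widehat\gamma_k=\Lambda U^\top\widehat u_k$. Both results start from the identity $\widehat u_k=G(\widehat\lambda_k)U\widehat\gamma_k$. We show that $G(z)x$ is delocalized whenever the deterministic vector $x$ is, and Cauchy's estimate in $t$ then gives Theorem 3.1. Removing one row changes $(\widehat\lambda_k,\widehat\gamma_k)$ by $O_\prec(1/n)$, and the Schur complement formula then gives Theorem 3.2.

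## 4 Applications

### 4.1 Eigenvector bias

**Theorem 4.1.** *Under Assumptions 1–3,* $\ \mathbb E\widehat u_k=\widetilde M(z_k)U\gamma_k+O_\prec\{1/(q^2\theta\sqrt n)\}$.

For bounded $\theta$ the bias is as large as the fluctuation. The third moments in $\widetilde M$ then contribute at the order of the Edgeworth correction.

### 4.2 Entrywise Edgeworth expansion

Let $\widehat P=\sum_{l\le d}\widehat\lambda_l\widehat u_l\widehat u_l^\top$ and $\widehat H=A-\widehat P$. We keep the variance estimator $\widehat s_{ik}^2=\widehat\lambda_k^{-2}\sum_j\widehat H_{ij}^2\widehat u_{jk}^2$ of [22], and define
$$T_{ik}=\frac{\widehat u_{ik}-\bar u_{ik}}{z_km_i\,\widehat s_{ik}},\qquad\varkappa_{ik}=\sigma_i^{-3}\sum_j\kappa_{ij}(\bar w_j^3+3\bar w_jm_j^2\sigma_j^2).$$
Put $\ell_3=\sum_j\mathbb E|H_{ij}|^3$, so that $\ell_3\le C_0/q$.

**Theorem 4.2.** *Suppose Assumptions 1–4 hold. There are $c_0,C>0$ such that the following holds for $q\ge L^C$. Assume either*

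1. *$\theta\,\ell_3\sqrt{\log q}\le c_0$; or*
2. *$\sum_j\{1-|\mathbb E\exp(\mathrm it\sqrt n\,u_{jk}H_{ij})|^2\}\ge q^2L^{-C_0}$ for all $t\in[c_0/\ell_3,\,q^2]$.*

*Then*
$$\sup_x\Big|\mathbb P(T_{ik}\le x)-\Phi(x)-\frac{2x^2+1}6\phi(x)\varkappa_{ik}\Big|\le\frac{L^C}{q^2}.\tag{4.1}$$
*Moreover, $\widehat\varkappa_{ik}:=\sum_j\widehat H_{ij}^3\widehat u_{jk}^3\big/(\sum_j\widehat H_{ij}^2\widehat u_{jk}^2)^{3/2}=\varkappa_{ik}+O_\prec(q^{-2})$.*

Condition 1 holds for every noise law when $\theta\le cq/\sqrt{\log q}$. It also follows from the third-moment condition of [22]. Condition 2 follows from Cramér's condition for $H_{ij}/\ell_3$, imposed uniformly in $j$ and $n$, but it also allows discrete noise.

**Remark 1 (the statistic of [22]).** Let $T^{\rm XZ}=(\widehat u_{ik}-u_{ik}-b_{ik})/\widehat s_{ik}$, where $b_{ik}$ is the mean of the $i$th entry of the term subtracted in (3.1). For $\theta\ge C$, Theorems 3.1 and 4.1 give $T^{\rm XZ}=T_{ik}+O_\prec(\theta^{-2}+q^{-2})$. They also show that $\varkappa_{ik}$ differs from the skewness in [22] by $O_\prec(1/(q\theta))$. So the formula of [22] holds with error $L^C(\theta^{-2}+q^{-2})$, without its restrictions on $q$ and $\beta$.

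The term $\theta^{-2}$ cannot be removed for that statistic. In the Example of Section 2, if $u_{i1}=0$, then $T^{\rm XZ}=(1+\lambda_1^{-2})T_{i1}$.

**Remark 2 (optimality).** The exponent of $q$ in (4.1) cannot be improved. Take $P=\mathbf 1\mathbf 1^\top$ and $q=n^{1/5}$. Let $qH_{jl}$ be uniform on $[-1,1]$ with probability $q^2/n$, and zero otherwise. Condition 2 holds and $\varkappa_{i1}=0$.

Theorem 3.1 gives $T_{i1}=W+O_\prec(n^{-1/2})$, where $W=\sum_jH_{ij}/(\sum_jH_{ij}^2)^{1/2}$ and $0/0=0$. Conditioning on the $|H_{ij}|$ shows that $W$ is sub-Gaussian and that
$$\mathbb EW^4\le3-2\,\mathbb E\Big\{\textstyle\sum_jH_{ij}^4\big/(\sum_jH_{ij}^2)^2\Big\}\le3-cq^{-2}.$$
Integrating against $4x^3$ over $[-L,L]$ shows that the Kolmogorov distance from $W$ to the normal law is at least $cL^{-4}q^{-2}$. The same then holds for $T_{i1}$.

**Example (block model).** Take two equal blocks with edge probabilities $b<a\le1/2$, loops included. After normalization,
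$$\lambda_2=n(a-b)\big/\sqrt{2n\{a(1-a)+b(1-b)\}},$$
and $\lambda_2=1$ is the Kesten–Stigum threshold. Theorem 4.2 applies to the second adjacency eigenvector for $1+\delta\le\lambda_2\le cq/\sqrt{\log q}$, although $\lambda_1\asymp q$.

### 4.3 Lattice noise and random graphs

Put $g=\sqrt n\,u_k$, $\sigma_0^2=\sum_js_{ij}g_j^2$ and $X_j=H_{ij}g_j/\sigma_0$. Define
$$\Delta=\sigma_0^{-1}\sum_{j,l\ne i}(\mathcal V_{ij}+H_{ij}/\lambda_k)H_{jl}g_l,\qquad\varsigma^2=\operatorname{var}(\Delta),\qquad T^\circ=\frac{\sum_jX_j+\varsigma Z}{(\sum_jX_j^2)^{1/2}},$$
where $Z$ is an independent standard normal variable.

**Theorem 4.3.** *Suppose Assumptions 1–4 hold, and fix $K$. If $q\ge L^C$ and $\theta\ge qL^{-K}$, the Lévy distance between the laws of $T_{ik}$ and $T^\circ$ is at most $L^Cq^{-2}$. If also $\theta\le qL^K$, the same bound holds for the Kolmogorov distance.*

Theorems 4.2 and 4.3 together cover all signal strengths and noise laws allowed by Assumptions 1–4. For Bernoulli noise the approximation can be evaluated.

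**Corollary 4.4.** *Let $B$ be symmetric with independent $\mathrm{Bernoulli}(p)$ entries on and above the diagonal. Put $q^2=np(1-p)$, $H=(B-p\mathbf 1\mathbf 1^\top)/q$ and $P=\lambda\mathbf 1\mathbf 1^\top/n$. Suppose $q\ge L^C$ and $qL^{-K}\le\lambda\le qL^K$. Define*
$$\varpi=q^2/\lambda^2+2p(1-p),\qquad y(x)=np+qx+(1-2p)x^2/2.$$
*Then, uniformly in $x$,*
$$\mathbb P(T_{i1}\le x)=\Phi(x)+\frac{\phi(x)}q\Big\{\frac{(1-2p)(2x^2+1)}6+\sum_{l\ge1}\frac{e^{-2\pi^2l^2\varpi}}{\pi l}\sin\big(2\pi l\,y(x)\big)\Big\}+O\Big(\frac{L^C}{q^2}\Big).$$

By Parseval's identity, the supremum of the series over $x\in[0,1]$ is at least $ce^{-2\pi^2\varpi}$. This has two consequences.

- If $\lambda\ge2\pi q/\sqrt{\log q}$, the left side of (4.1) is at least $cq^{-3/2}$. Thus condition 1 is sharp up to the value of $c_0$.
- The Erdős–Rényi graph with $p\le1/2$ corresponds to $\lambda=np/q$, so $\varpi=1-p^2$. The smooth expansion then fails at order $q^{-1}$, the order of its own correction. The constant is very small, since $e^{-2\pi^2}\approx2.7\times10^{-9}$.

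**Example (diffuse latent positions).** Let the edge probabilities be $p_{jl}=\rho x_jx_l$ with $\rho\le1/2$, where the $x_j$ are drawn independently from a fixed density on $[\delta,1]$. With $q^2=n\rho$, the sum in condition 2 equals $2\sum_jp_{ij}(1-p_{ij})\{1-\cos(tg_j/q)\}$.

The Riemann–Lebesgue lemma, Hoeffding's inequality and a net show that $n^{-1}\sum_j\cos(\omega x_j)\le1-c$ for all $\omega\in[c,Cq]$, with probability tending to one. Conditionally on such positions, (4.1) holds with error $L^C/(n\rho)$. These graphs need no artificial smoothing.

## 5 Discussion

We have not optimized the logarithmic factor. When $\theta\asymp q$, the logarithmic power in [22] is explicit and may be smaller than ours. The margin $\delta$ is fixed, so the critical window of the BBP transition is not covered.

The skewness in (4.1) can be estimated from the data. However, $\bar u_{ik}$ and $z_km_i$ depend on unknown parameters, as does $b_{ik}$ in [22]. We have not constructed a fully data-driven, second-order accurate confidence interval for $u_{ik}$ at bounded $\theta$.

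# Supplement

## A Auxiliary results

For $J\subset[n]$, let $H^{(J)}$ be $H$ with the rows and columns in $J$ set to zero, and put $G^{(J)}=(z-H^{(J)})^{-1}$. Let $h^j$ be column $j$ of $H$ with its $j$th entry set to zero. Schur's formula gives
$$\begin{gathered}G_{jj}^{-1}=z-H_{jj}-h^{j\top}G^{(j)}h^j,\qquad(Gx)_j=G_{jj}(x_j+h^{j\top}G^{(j)}x),\\(G-G^{(j)})x=(Gx)_j(e_j+G^{(j)}h^j)-x_je_j/z,\qquad e_j+G^{(j)}h^j=Ge_j/G_{jj}.\end{gathered}\tag{A.1}$$

**The norm of $H$.** By [8, Corollary 2.7] and [5, Corollary 2.2], with probability at least $1-ne^{-\ell}$,
$$\|H\|\le\|H_{\rm free}\|+C\big(n^{-1/4}L^{3/4}+\sqrt{\ell/n}+q^{-1/3}\ell^{2/3}+\ell/q\big).$$
Here $H_{\rm free}$ is the operator-valued semicircular element with the covariance of $H$. Its matrix Stieltjes transform is the unique solution of $\mathsf M^{-1}=z-\mathbb E[H\mathsf MH]$ with imaginary part of the appropriate sign [13]. This solution is $M(z)$, so $\|H_{\rm free}\|=r_*$. For $\ell\ge L$ and $q\ge C\ell^2$, with the same probability,
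$$\|H^{(J)}\|\le\|H\|\le r_*+\delta/4.\tag{A.2}$$

When taking expectations, we set each resolvent or eigenpair built from $H^{(J)}$ to zero if $H^{(J)}$ violates this norm bound. We also set an eigenpair to zero if its localization in Lemma A.3 fails. This preserves independence and makes these variables polynomially bounded. Hence $\prec$ bounds pass to moments and conditional expectations.

**Large deviations.** Let $\xi_j$ be independent and centered, with $|\xi_j|\le C/q$ and variance at most $C/n$. For deterministic $a$ and $B$,
$$\sum_ja_j\xi_j\prec\min(\|a\|_\infty,\|a\|/q),\qquad\sum_{j\ne l}B_{jl}\xi_j\xi_l\prec\|B\|/q.\tag{A.3}$$
The first bound follows from Bernstein's inequality. The second follows from the bound $\max|B_{jl}|/q+\|B\|_F/n$ of [9, Lemma 3.8]. For symmetric $B$, polarization extends it to $\sum_{j\ne l}B_{jl}\xi_j\xi_l'$ when the pairs $(\xi_j,\xi_j')$ are independent. We apply (A.3) conditionally, to the entries of a row and to $q^{r-1}(H_{ij}^r-\mathbb EH_{ij}^r)$. We often use $1/n\le Cq^{-2}$.

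**Lemma A.1.** *Let $\Psi(H)$ and $\Psi_j(H^{(j)})$, $j\in[n]$, be polynomially bounded. If $\Psi-\Psi_j\prec\epsilon$ for some $\epsilon\ge n^{-C}$, then $\Psi-\mathbb E\Psi\prec\sqrt n\,\epsilon$.*

*Proof.* Reveal the rows in order. The $j$th martingale difference of $\Psi$ equals that of $\Psi-\Psi_j$. Burkholder's inequality gives $\|\Psi-\mathbb E\Psi\|_{L^p}\le Cp\sqrt n\max_j\|\Psi-\Psi_j\|_{L^p}$. Take $p=L^a$ and apply Markov's inequality. ∎

Let $\mathbb D=\{z\in\mathbb C:r_*+\delta/2\le|z|\le n^{C_0+1}\}$.

**Lemma A.2.** *Let $x,y$ be deterministic. If $\ell\ge L$ and $q\ge C\ell^2$, then with probability at least $1-n^Ce^{-\ell}$,*
$$\|G(z)x\|_\infty\le C|z|^{-1}\big(\|x\|_\infty+\sqrt{\ell/n}\,\|x\|\big)\quad\text{for all }z\in\mathbb D.\tag{A.4}$$
*If $\|x\|_\infty,\|y\|_\infty\le1$, then uniformly on $\mathbb D$:*

(a) $Gx-x/z\prec|z|^{-2}$;

(b) $G_{jl}-m_j\mathbb 1_{j=l}\prec q^{-1}|z|^{-2}$ *and* $\mathbb EG_{jj}-m_j\prec q^{-2}|z|^{-2}$;

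(c) $(\mathbb EG-\widetilde M)x\prec q^{-2}|z|^{-2}$;

(d) $x^\top(G-G^{(j)})y\prec|z|^{-2}$ *and* $x^\top(G-\mathbb EG)y\prec\sqrt n\,|z|^{-2}$.

*The bounds (A.4), (a) and the off-diagonal part of (b) also hold for every $G^{(J)}$.*

*Proof.* Uniformity in $z$ follows from a net of polynomial size. On (A.2) we have $\|G\|\le C/|z|$, $\|G-1/z\|\le C/|z|^2$ and $|G_{jj}|\ge c/|z|$.

By (A.1), $|(G^{(j)}x)_l|\le C\|Gx\|_\infty$ for $l\ne j$. Conditionally on $H^{(j)}$, Bernstein's inequality therefore gives
$$|h^{j\top}G^{(j)}x|\le C\big(\sqrt{\ell/n}\,\|x\|/|z|+\ell\|Gx\|_\infty/q\big).$$
Insert this in (A.1), maximize over $j$ and absorb the last term. This proves (A.4). It also gives $\eta_j:=h^{j\top}G^{(j)}x\prec|z|^{-1}$ when $\|x\|_\infty\le1$, and hence (a). The off-diagonal part of (b) follows from $G_{jl}=G_{jj}h^{j\top}G^{(j)}e_l$ and (A.3). These arguments apply equally to $H^{(J)}$.

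For the diagonal we first show that
$$\|(I-M^2S)^{-1}\|_{\infty\to\infty}\le C\quad\text{on }\mathbb D.\tag{A.5}$$
Symmetry of $\nu_j$ gives $|m_j(z)|\le m_j(r)$ for $r=|z|$. At $r$, differentiating the vector equation gives $(I-M^2S)(-m')=m^2$, and $m_j^2\asymp-m_j'\asymp r^{-2}$. Thus $M^2S(-m')\le(1-c)(-m')$ entrywise, and the Neumann series proves (A.5).

Write $G_{jj}^{-1}=z-\sum_ls_{jl}G_{ll}-\epsilon_j$. For $l\ne j$ we have $G_{ll}-G_{ll}^{(j)}=G_{lj}^2/G_{jj}\prec q^{-2}$. Hence $\epsilon_j=\epsilon_j^\circ+O_\prec(q^{-2})$, where
$$\epsilon_j^\circ=H_{jj}+h^{j\top}G^{(j)}h^j-\textstyle\sum_{l\ne j}s_{jl}G_{ll}^{(j)}\prec1/q$$
has conditional mean zero given $H^{(j)}$. The vector $f_j=G_{jj}-m_j$ satisfies
$$f_j=m_jG_{jj}\{(Sf)_j+\epsilon_j\}.\tag{A.6}$$
By (A.5),
$$\|f\|_\infty\le C|z|^{-2}\|\epsilon\|_\infty+C|z|^{-1}\|f\|_\infty(\|f\|_\infty+\|\epsilon\|_\infty).$$
For $|z|$ above a large constant, $\|f\|_\infty\le C|z|^{-2}$, and the last term can be absorbed. Continuity along rays extends this to $\mathbb D$, giving $f\prec q^{-1}|z|^{-2}$. Taking expectations in (A.6) and using (A.5) again completes (b).

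For (c), write $\mathbb E(Gx)_j=x_j\mathbb EG_{jj}+\mathbb E[G_{jj}\eta_j]$. By (A.6),
$$G_{jj}=m_j+m_j^2\Big\{\epsilon_j^\circ+\textstyle\sum_{l\ne j}s_{jl}(G_{ll}^{(j)}-m_l)\Big\}+O_\prec(q^{-2}|z|^{-2}).$$
Among the displayed terms, only $\epsilon_j^\circ$ is correlated with $\eta_j$, and
$$\mathbb E[\epsilon_j^\circ\eta_j]=\textstyle\sum_{l\ne j}\kappa_{jl}\mathbb E[G_{ll}^{(j)}(G^{(j)}x)_l].$$
By (A.1) and (b), the last expectation is $m_l^2x_l+O_\prec(1/q)$. Since $|\kappa_{jl}|\le C/(nq)$, (c) follows.

Finally, (A.1) and (a) give $x^\top(G-G^{(j)})y=(Gx)_j(Gy)_j/G_{jj}-x_jy_j/z\prec|z|^{-2}$. Lemma A.1 completes (d). ∎

Call a random variable *small* if it is $O_\prec(1/q)$ and its mean is $O_\prec(q^{-2})$. A superscript $(j)$ on an eigenpair refers to $P+H^{(j)}$.

**Lemma A.3.** *Under Assumptions 1–3, for each $k$, the quantities in (2.1) are well defined and $\|\gamma_k\|\asymp\theta$. W.h.p., $A$ and each $P+H^{(j)}$ have exactly one eigenvalue within $c\theta$ of $z_k^0$. The differences $\widehat\lambda_k-z_k$ and $\widehat\gamma_k-\gamma_k$ are small, and*
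$$\widehat\lambda_k-\widehat\lambda_k^{(j)}\prec1/n,\qquad\widehat\gamma_k-\widehat\gamma_k^{(j)}\prec1/n.$$

*Proof.* Let $X$ be multiplication by the variable on $\bigoplus_jL^2(\nu_j)$, and identify $\mathbb R^n$ with the constant functions. The compression of $(z-X)^{-1}$ to $\mathbb R^n$ is $M(z)$.

For $Y\in\{X,H\}$, put $F_Y=\Lambda^{-1}-U^\top(z-Y)^{-1}U$ and $\mathcal R=(z-Y-P)^{-1}$. The resolvent identity gives
$$F_Y^{-1}=U^\top(P+P\mathcal RP)U=U^\top\{(z-Y)\mathcal R(z-Y)-(z-Y)\}U.$$
Outside $[-\|Y\|,\|Y\|]$, the zeros of $\det F_Y$ are the eigenvalues of $Y+P$, and there are at most $d$ of them. At a simple one, with unit eigenvector $e$, the residue of $F_Y^{-1}$ is $\gamma\gamma^\top$. Here $\gamma=U^\top Pe$ and $\|\gamma\|=\|(z-Y)e\|$.

For $Y=X$ these eigenvalues are the $z_k^0$. Hence the residue at $z_k^0$ has norm of order $\theta^2$, and $\|F_X^{-1}\|\le C\theta$ on the circle $\mathcal C$ of radius $c\theta$ about $z_k^0$. Weyl's inequality also gives $|z_k^0-\lambda_k|\le r_*$.

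On $\mathcal C$ we have $\|F-F_X\|\le C/(q\theta^4)$. By Lemma A.2,
$$F_H-F\prec q^{-1}\theta^{-2},\qquad\mathbb E(F_H-F)\prec q^{-2}\theta^{-2},\qquad F_H-F_{H^{(j)}}\prec n^{-1}\theta^{-2}.$$
By Rouché's theorem, each of $\det F$, $\det F_H$ and $\det F_{H^{(j)}}$ has exactly one zero inside $\mathcal C$. It is real by conjugation symmetry. The residue of $F^{-1}$ is close to that of $F_X^{-1}$, so it equals $\gamma_k\gamma_k^\top$ with $\gamma_k$ as in (2.1).

In the formula
$$(\widehat\gamma_k\widehat\gamma_k^\top,\ \widehat\lambda_k\widehat\gamma_k\widehat\gamma_k^\top)=\frac1{2\pi\mathrm i}\oint_{\mathcal C}(1,z)\,F_H^{-1}\,dz,$$
insert $F_H^{-1}=F^{-1}-F^{-1}(F_H-F)F^{-1}+O_\prec(q^{-2}\theta^{-1})$. After division by $\theta^2$ and $\theta^3$ respectively, the two matrices differ from their deterministic counterparts by $\theta^{-1}$ times small variables. The pair $(\widehat\lambda_k,\widehat\gamma_k)/\theta$ is a smooth function of these matrices, so Taylor's formula proves smallness. Comparing $F_H$ with $F_{H^{(j)}}$ in the same way proves the last two bounds. ∎

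From now on fix $i$. Put $z=z_k$, $w=\sqrt n\,v$, $x_*=\sqrt n\,U\gamma_k$ and $\widetilde w^{(J)}=G^{(J)}(z)x_*$, with $\widetilde w=\widetilde w^{(\emptyset)}$.

**Lemma A.4.** *We have $w,\widetilde w^{(J)}\prec1$. For $j\ne i$, $l\notin J$ and $|J|\le L^2$,*
$$w_j=\bar w_j+m_jh^{j\top}\widetilde w^{(j)}+O_\prec(1/q),\qquad\widetilde w_l^{(J)}=\widetilde w_l+O_\prec(1/q).\tag{A.7}$$
*Put $\omega_{1l}=\bar w_l$, $\omega_{2l}=\bar w_l^2+m_l^2\sigma_l^2$ and $\omega_{3l}=\bar w_l^3+3\bar w_lm_l^2\sigma_l^2$. For deterministic $|\varrho_l|\le C/n$ and $r\in\{1,2,3\}$,*
$$\textstyle\sum_l\varrho_lw_l^r=\sum_l\varrho_l\omega_{rl}+O_\prec(1/q).\tag{A.8}$$
*The same holds with $\widetilde w^{(J)}$ in place of $w$.*

*Proof.* We have $v=G^{(i)}(\mu)U\widehat\gamma_k^{(i)}$. Lemma A.3, (A.4) and Cauchy's estimate for the $z$-derivative give $w=\widetilde w^{(i)}+O_\prec(1/q)$ and the bounds $O_\prec(1)$.

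By (A.1) and Lemma A.2, removing one row changes every other coordinate of $\widetilde w$ by $O_\prec(1/q)$. Iterating proves the second part of (A.7). The first part, for both $\widetilde w_j$ and $w_j$, follows from (A.1) and Lemma A.2(b).

Take moments in (A.7), conditionally on $H^{(j)}$. This gives
$$\mathbb E\widetilde w_j^2=\bar w_j^2+m_j^2\textstyle\sum_ls_{jl}\mathbb E\widetilde w_l^2+O_\prec(1/q).$$
By (A.5), $\mathbb E\widetilde w_j^2=\omega_{2j}+O_\prec(1/q)$. The conditional third moment of $h^{j\top}\widetilde w^{(j)}$ is $O_\prec(1/q)$, so $\mathbb E\widetilde w_j^r=\omega_{rj}+O_\prec(1/q)$ for $r=1,3$ as well.

By (A.1), removing row $j$ changes $\sum_l\varrho_l\widetilde w_l^r$ by
$$r\widetilde w_j\textstyle\sum_l\varrho_l(\widetilde w_l^{(j)})^{r-1}(G^{(j)}h^j)_l+O_\prec\{(1+\|G^{(j)}h^j\|^2)/n\}.$$
By (A.3) this is $O_\prec\{1/(q\sqrt n)\}$. Lemma A.1 now gives (A.8). ∎

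## B Proofs of the stochastic expansions and the bias formula

**Proof of Theorem 3.1.** Apply (A.4) to the columns of $U$ on the circle $|z|=r_*+\delta$. Cauchy's formula gives $\|H^rU\|_{2\to\infty}\le C^{r+1}\psi$ for all $r\ge0$.

Let $z$ lie on a circle of radius $c\theta$ about $\lambda_k$, and let $t$ be complex with $|t|\le c'\theta$, where $c'$ is small. Then $\mathcal R_t=(z-P-tH)^{-1}$ has norm at most $C/\theta$, and $P\mathcal R_t=(z-tH)\mathcal R_t-I$ has bounded norm. In the identity
$$\mathcal R_tu_k=(z-tH)^{-1}(u_k+P\mathcal R_tu_k),$$
the last factor is therefore a bounded vector in the range of $U$. The Neumann series gives $\|\mathcal R_tu_k\|_\infty\le C\psi/\theta$.

The projection $\Pi_t=(2\pi\mathrm i)^{-1}\oint\mathcal R_t\,dz$ satisfies $\|\Pi_t-\Pi_0\|\le1/2$. Hence $\Pi_tu_k/(u_k^\top\Pi_tu_k)^{1/2}$ is analytic on $|t|\le c'\theta$, has sup norm at most $C\psi$, and equals $\widehat u_k$ at $t=1$. Cauchy's estimate proves the first claim.

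For (3.1), expand the formula for $u^{[2]}$. Each omitted term has sup norm at most $C\theta^{-2}\|U^\top HU\|(\|U\|_{2\to\infty}+\|HU\|_{2\to\infty})$. The whole proof also applies to $H^{(i)}$. ∎

**Proof of Theorem 3.2.** Lemma A.3, (A.4) and Cauchy's estimate give
$$\widehat u_k=G(\widehat\lambda_k)U\widehat\gamma_k=G(\mu)Pv+O_\prec(\theta^{-1}n^{-3/2}).$$
Apply (A.1) with $x=Pv$, and use $\mathcal GPv=v$. The argument is valid for every outlier. ∎

In the rest of this section and in Section C, sums over coordinates run over $j,l\ne i$. Put $s_j=s_{ij}$, $\kappa_j=\kappa_{ij}$, $Y=\sqrt n\,\widehat u_{ik}$ and $\mathcal F=\sigma(H^{(i)},H_{ii})$. Define
$$V=\sum s_jw_j^2,\qquad\chi_1=\sum\kappa_jm_jw_j,\qquad\chi_3=\sum\kappa_jw_j^3,\qquad Q=\sum_{j\ne l}\mathcal G_{jl}h_jh_l.$$
Lemma A.4 gives $V=\sigma_i^2+O_\prec(1/q)$ and $\chi_1\prec1/(q\theta)$. Under Assumption 4 it also gives $\chi_3=\sigma_i^3\varkappa_{ik}+O_\prec(q^{-2})$.

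Write the denominator in Theorem 3.2 as $m_i^{-1}-\eta$. By (A.3) and Lemma A.2(b),
$$\eta=\sum m_j(h_j^2-s_j)+Q+\eta_0+O_\prec(q^{-2})\prec1/q,\tag{B.1}$$
where $\eta_0=z-\mu+H_{ii}+\sum s_j(\mathcal G_{jj}-m_j)$. This variable is $\mathcal F$-measurable. It is small by Lemmas A.2(b) and A.3, because $\mathcal G_{jj}=G_{jj}(z)+m_j'(z)(\mu-z)+O_\prec(q^{-2})$.

The variable $\zeta=\sqrt n\{U(\widehat\gamma_k^{(i)}-\gamma_k)\}_i$ is also $\mathcal F$-measurable and small. Theorem 3.2 now reads
$$(m_i^{-1}-\eta)(Y-\bar w_i)=h^\top w+\bar w_i\eta+\zeta+O_\prec(q^{-2}).\tag{B.2}$$

**Proof of Theorem 4.1.** By (B.2),
$$(Y-\bar w_i)/m_i=h^\top w+\bar w_i\eta+\zeta+m_i\eta\,h^\top w+O_\prec(q^{-2}).$$
The first three terms have mean $O_\prec(q^{-2})$. By (B.1), $\mathbb E[\eta\,h^\top w]=\mathbb E\chi_1+O_\prec(q^{-2})$. Lemma A.4 then gives
$$\mathbb EY=\bar w_i+m_i^2\sum\kappa_jm_j\bar w_j+O_\prec(q^{-2}\theta^{-1}),$$
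which is the claim. ∎

**Lemma B.1.** *Put $\widehat V=n\widehat\lambda_k^2\widehat s_{ik}^2$. Then*
$$\widehat V=\sum h_j^2w_j^2+2Y\chi_1+O_\prec(q^{-2}).$$
*Under Assumption 4, also $\widehat\varkappa_{ik}=\varkappa_{ik}+O_\prec(q^{-2})$.*

*Proof.* Let $v_l$ be the $l$th outlier eigenvector of $P+H^{(i)}$. Both $\widehat u_l-u_l$ and $v_l-u_l$ are $O_\prec(|z_l|^{-1}n^{-1/2})$. For large $|z_l|$ this is Theorem 3.1, and otherwise it follows from delocalization. Also $\widehat\lambda_l=\lambda_l+O(1)$. Hence $r_j:=(\widehat P-P)_{ij}\prec1/n$.

Theorem 3.2 and (A.3) give $\widehat u_{jl}-v_{jl}\prec1/(q|z_l|\sqrt n)$ for $j\ne i$. Therefore
$$r_j=\sum_{l\le d}\{(\widehat\lambda_l\widehat u_{il}-\lambda_lu_{il})v_{jl}+\lambda_lu_{il}(v_{jl}-u_{jl})\}+O_\prec\{1/(qn)\}.$$
Each of these $2d$ terms is a scalar times an $\mathcal F$-measurable vector, and has size $O_\prec(1/n)$. Put $\widehat w=\sqrt n\,\widehat u_k$, so that $\widehat w_j=w_j+O_\prec(1/q)$. Using (A.3) and $\sum|h_j|\prec\sqrt n$, we obtain $\sum h_jr_j\widehat w_j^2\prec q^{-2}$. The terms $\sum r_j^2\widehat w_j^2$ and $\widehat H_{ii}^2\widehat w_i^2$ are $O_\prec(q^{-2})$ as well.

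By Theorem 3.2 and $\mathcal Gh\prec1/q$, it follows that
$$\widehat V=\sum h_j^2w_j^2+2Y\sum h_j^2w_j(\mathcal Gh)_j+O_\prec(q^{-2}).$$
The diagonal of $\mathcal G$ contributes $\chi_1+O_\prec(q^{-2})$ to the second sum. In the off-diagonal part, write $h_j^2=s_j+(h_j^2-s_j)$. The first piece is a linear form in $h$ whose coefficient vector has Euclidean norm $O_\prec(n^{-1/2})$. The second piece is a mixed quadratic form. Both are $O_\prec(q^{-2})$ by (A.3).

Finally, the same bounds give $\sum_{j\in[n]}\widehat H_{ij}^3\widehat w_j^3=\sum h_j^3w_j^3+O_\prec(q^{-2})=\chi_3+O_\prec(q^{-2})$, and $\widehat V=\sigma_i^2+O_\prec(1/q)$. ∎

## C Proof of Theorem 4.2 for $\theta\le qL^{-K}$

Here $K$ is a sufficiently large constant. The exponents $C$ that are compared with $K$ do not depend on it. Conditions 1 and 2 are not needed in this range. Let $\tau_j=h_j-h_j'$, where $h'$ is an independent copy of $h$, so that $|\tau_j|\le2/q$.

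### C.1 The weights are not close to a lattice

**Lemma C.1.** *There is $c_1>0$ such that the following holds for each $0<t\le q^2L^{-K}$. With probability at least $1-n^{-10}$, the set*
$$\mathcal S=\{(j,\tau):\|t\tau w_j\|_{\mathbb T}\ge c_1\min(1,t|\tau|/\theta)\}$$
*satisfies $\sum\mathbb E[\tau_j^2\mathbb 1\{(j,\tau_j)\in\mathcal S\}\mid\mathcal F]\ge c$.*

*Proof.* Assumption 4 implies $\sum s_j\ge c$. Let $\nu$ be the probability measure on pairs $(j,\tau)$ proportional to $\tau^2\mathbb P(\tau_j\in d\tau)$. It suffices to show that $\nu(\mathcal S)\ge1/4$.

Fix a set $J\not\ni i$ with $|J|\le L^2$, and a value $0<|\tau|\le2/q$ for each $j\in J$. By (A.7) and (A.3),
$$w_j=\bar w_j+m_jN_j+O_\prec(1/q),\qquad N_j=\textstyle\sum_{l\in[n]\setminus J}H_{jl}\widetilde w_l^{(J)}.$$
Given $H^{(J)}$, the variables $N_j$, $j\in J$, are independent. W.h.p. their conditional variances are of order one, by (A.8) and Assumption 4. The Berry–Esseen theorem then puts each within Kolmogorov distance $L^C/q$ of a normal law.

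Put $\omega=t|\tau|\le2qL^{-K}$. For large $K$ we have $\omega L^C/q\le c_1\min(1,\omega/\theta)$. Thus, w.h.p., $(j,\tau)\notin\mathcal S$ forces
$$\|\omega(\bar w_j+m_jN_j)\|_{\mathbb T}<2c_1\min(1,\omega/\theta).$$
Since $m_j\asymp1/\theta$, this confines $N_j$ to a periodic union of intervals of length at most $Cc_1\min(1,\theta/\omega)$.

Choose $C_1$ so that $|N_j|\le C_1$ has conditional probability at least $7/8$. At most $C(1+\omega/\theta)$ of the intervals meet $[-C_1,C_1]$. The conditional probability of the last display is therefore at most
$$1/8+C\{c_1+(1+\omega/\theta)L^C/q\}\le1/4,$$
for small $c_1$ and large $K$. So all the chosen pairs miss $\mathcal S$ with probability at most $4^{-|J|}+e^{-L^2}$.

Now draw $r=\lceil30L\rceil$ independent pairs from $\nu$. Each index has $\nu$-mass at most $C/n$. Hence there are at least $r/2$ distinct indices, except with probability at most $2^r(Cr/n)^{r/2}$. It follows that
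$$(3/4)^r\,\mathbb P\{\nu(\mathcal S)<1/4\}\le\mathbb E(1-\nu(\mathcal S))^r\le2^{-r}+e^{-cL^2}.$$
This proves the lemma. ∎

### C.2 Completion of the proof

By monotonicity it suffices to consider $|x|\le L$. Put $\sigma=\sigma_i$ and $y=\bar w_i+x\sigma m_i$.

**Step 1: reduction to a quadratic polynomial.** By (B.2), the event $T_{ik}\le x$ is w.h.p. the event
$$h^\top w+\bar w_i\eta+\zeta\le x(z/\widehat\lambda_k)(1-m_i\eta)\widehat V^{1/2}+O_\prec(q^{-2}).$$
Insert (B.1), Lemma B.1 and $Y=\bar w_i+m_ih^\top w+O_\prec(1/q)$. Expand the right side to first order in the quantities of size $O_\prec(1/q)$. The event becomes $\Xi\le\mathfrak t+O_\prec(q^{-2})$, where
$$\Xi=\sum\xi_j+yQ,\qquad\mathfrak t=xV^{1/2}+x\bar w_i\chi_1/\sigma+\zeta',$$
$$\xi_j=\Big(1-\frac{xm_i\chi_1}\sigma\Big)w_jh_j+\Big(ym_j-\frac{xw_j^2}{2\sigma}\Big)(h_j^2-s_j).$$
Here $\zeta'=-\zeta-y\eta_0+x\sigma(z-\mu)/z$ is $\mathcal F$-measurable and small.

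Given $\mathcal F$, the $\xi_j$ are independent and centered. Their sum has variance and third cumulant
$$\Sigma^2=V+2\bar w_i\chi_1-x\chi_3/\sigma+O_\prec(q^{-2}),\qquad\mathfrak c=\chi_3+O_\prec(q^{-2}).$$
The terms in $\chi_1$ cancel when we standardize the threshold:
$$\mathfrak t/\Sigma=x+x^2\varkappa_{ik}/2+\zeta'/\sigma+O_\prec(q^{-2}).\tag{C.1}$$

We now work on an $\mathcal F$-event of probability at least $1-n^{-10}$, on which the preceding $\mathcal F$-measurable bounds hold. Let $B$ be the off-diagonal part of $y\mathcal G$, so that $\|B\|\le CL\theta^{-2}$ and $\|B\|_F^2\le n\|B\|^2$. Let $\varphi$ and $\varphi_j$ be the conditional characteristic functions of $\Xi$ and $\xi_j$.

**Step 2: frequencies $|t|\le L^K$.** We have $\mathbb E[(yQ)^2\mid\mathcal F]\le L^C/n$. Expand $e^{\mathrm ityQ}$ to first order. The linear term is
$$\mathrm it\prod_r\varphi_r\sum_{j\ne l}B_{jl}\beta_j\beta_l,\qquad\beta_j=\mathbb E[h_je^{\mathrm it\xi_j}\mid\mathcal F]/\varphi_j.$$
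Since $|\varphi_j-1|\le L^Ct^2/n$ and $|\beta_j|\le L^C|t|/n$, it is $O(L^C|t|^3/n)$. Also $\sum\mathbb E[\xi_j^4\mid\mathcal F]\le L^Cq^{-2}$. Taylor expansion of $\log\varphi_j$ now gives
$$\varphi(t)=e^{-\Sigma^2t^2/2}(1-\mathrm i\mathfrak ct^3/6)+O(t^2L^{C_K}q^{-2}).\tag{C.2}$$

**Step 3: frequencies $L^K\le t\le q^2L^{-K}$.** Let $|\epsilon_j|\le L^C/q$ be arbitrary, and let $\varphi_j^*$ be the conditional characteristic function of $\xi_j+\epsilon_jh_j$. We claim that, with probability at least $1-n^{-10}$, there are $\mathcal F$-measurable numbers $\alpha_j\in[0,1]$, not depending on $\epsilon$, such that
$$1-|\varphi_j^*(t)|^2\ge\alpha_j,\qquad\sum\alpha_j\ge\mathcal A:=L^{-C}\min(t^2,q^2/\theta^2).\tag{C.3}$$

The difference of two independent copies of $\xi_j+\epsilon_jh_j$ is $\tau_j\{w_j+O(L^C/q)\}$. We use $1-\cos u\ge2\pi^{-2}\|u\|_{\mathbb T}^2$ in two cases.

- If $t\le qL^{-C}$, all phases lie in $[-\pi,\pi]$. Take $\alpha_j=ct^2s_jw_j^2\mathbb 1\{|w_j|\ge c\}$. Their sum is at least $ct^2$, because $V\ge c$.
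- If $t$ is larger, use Lemma C.1. For large $K$, the perturbation reduces the lower bound defining $\mathcal S$ by at most half. Moreover $\min(1,t^2\tau_j^2/\theta^2)\ge\tau_j^2\min(q^2/4,t^2/\theta^2)$. Take
$$\alpha_j=c\min(q^2,t^2/\theta^2)\,\mathbb E[\tau_j^2\mathbb 1\{(j,\tau_j)\in\mathcal S\}\mid\mathcal F].$$

This proves (C.3).

Choose a random set $J$ by including each $j\ne i$ independently with probability $p_t=L^3/\mathcal A$. For large $K$ we have $p_t\le1$. By Chernoff's bound, $\sum_{j\in J}\alpha_j\ge L^3/2$, except with probability $e^{-L^3/8}$. Conditionally on $J$ and $(h_l)_{l\notin J}$,
$$\Xi=\text{const}+\sum_{j\in J}(\xi_j+\epsilon_jh_j)+Q_J,\qquad\epsilon_j=2\sum_{l\notin J}B_{jl}h_l,\qquad Q_J=\sum_{j\ne l\in J}B_{jl}h_jh_l.$$
By (A.3), $\epsilon_j\prec1/q$.

Write $e^{\mathrm itQ_J}=1+\mathrm itQ_J+O(t^2Q_J^2)$. After integration over $(h_j)_{j\in J}$, each term coming from $1+\mathrm itQ_J$ contains the product of all but at most two of the $\varphi_j^*$, $j\in J$. By (C.3), these terms total at most $n^Ce^{-L^3/4}$. Averaged over $J$ and $h$, the remainder is at most
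$$Ct^2p_t^2\|B\|_F^2/n^2\le L^C(t^{-2}+t^2q^{-4})/n\le L^C/n.$$
Thus $\mathbb E|\varphi(t)|\le L^C/n$ throughout this range.

**Step 4: inversion.** Apply Esseen's smoothing inequality [17] conditionally on $\mathcal F$, with cutoff $q^2L^{-K}$, and take expectations. Steps 2 and 3 give
$$\mathbb E\sup_u\Big|\mathbb P(\Xi\le\Sigma u\mid\mathcal F)-\Phi(u)-\frac{\mathfrak c}{6\Sigma^3}(1-u^2)\phi(u)\Big|\le L^Cq^{-2},$$
where the expectation is restricted to the event fixed in Step 1. The approximating function has bounded derivative, so the $O_\prec(q^{-2})$ shift in Step 1 is harmless. Substituting (C.1) yields
$$\mathbb P(T_{ik}\le x)=\Phi(x)+\phi(x)\Big\{\frac{x^2}2\varkappa_{ik}+\frac{1-x^2}6\varkappa_{ik}+\frac{\mathbb E\zeta'}\sigma\Big\}+O(L^Cq^{-2}).$$
Since $\zeta'$ is small, this is (4.1). ∎

## D Proofs for $\theta\ge qL^{-K}$

In this section $1/\theta\prec1/q$. Theorems 3.1 and 4.1 give $\bar w=g+O_\prec(1/\theta)$. Hence $\sum_ls_{jl}g_l^2\asymp1$ for every $j$, and $\varkappa_{ik}=\sum_j\mathbb EX_j^3+O_\prec(q^{-2})$.

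**Proof of Theorem 4.3.** Bernstein's inequality gives $U^\top HU\prec n^{-1/2}$. Lemma A.2(d) and Cauchy's formula give $U^\top(H^2-\mathbb EH^2)U\prec n^{-1/2}$. By (A.3),
$$(H^2g)_i=h^\top H^{(i)}g+g_i\,\mathbb E\|h\|^2+O_\prec(1/q),\qquad\{\mathcal V(H-H^{(i)})g\}_i\prec1/n.$$
Theorem 3.1 with $R=2$, together with (3.1), therefore shows that
$$\sqrt n\,\lambda_k(\widehat u_{ik}-\bar u_{ik})=\sigma_0\Big(\sum_jX_j+\Delta\Big)+\text{const}+O_\prec(q^{-2}).$$
Taking expectations and using Theorem 4.1 shows that the constant is $O_\prec(q^{-2})$.

Theorem 3.1 for $H^{(i)}$ gives $w=g+H^{(i)}g/\lambda_k+O_\prec(q^{-2})$. Bernstein's inequality gives $\sum_js_{ij}g_j(H^{(i)}g)_j\prec n^{-1/2}$. Lemma B.1 and (A.3) then yield $\widehat V=\sigma_0^2\sum_jX_j^2+O_\prec(q^{-2})$. Both $z_km_i$ and $\widehat\lambda_k/\lambda_k$ equal $1+O_\prec(q^{-2})$. Hence
$$T_{ik}=\frac{\sum_jX_j+\Delta}{(\sum_jX_j^2)^{1/2}}+O_\prec(q^{-2}).\tag{D.1}$$

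Let $\Gamma$ be the covariance matrix of $H^{(i)}g/\sigma_0$, and put $b=\mathcal Ve_i$. Then $\|\Gamma\|\le C$, $\|b\|\le Cn^{-1/2}$, and $\Gamma_{jj}\ge c$ for $j\ne i$. The conditional variance of $\Delta$ given row $i$ is
$$\varsigma^2(h)=(b+h/\lambda_k)^\top\Gamma(b+h/\lambda_k).$$
It follows that $c\theta^{-2}\le\varsigma^2\prec q^{-2}$. By (A.3), $\varsigma^2(h)-\varsigma^2\prec1/(q\theta\sqrt n)+1/(q\theta^2)$. Dividing by $\varsigma$ gives $\varsigma(h)-\varsigma\prec q^{-2}$.

We use Zaitsev's theorem [24, Theorem 1.1]. If $W$ is a sum of independent centered variables bounded by $\tau$, and $W'$ is normal with the same mean and variance, then for every Borel set $E$ and $\epsilon>0$,
$$\mathbb P(W\in E)\le\mathbb P\{\operatorname{dist}(W',E)\le\epsilon\}+Ce^{-c\epsilon/\tau},$$
and the same holds with $W$ and $W'$ exchanged. Given row $i$, $\Delta$ is such a sum with $\tau\prec q^{-2}$. We may therefore replace $\Delta$ in (D.1) by $\varsigma(h)Z$, and then by $\varsigma Z$. This proves the Lévy bound.

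For $|x|\le L$, put
$$\Xi_x=\sum_j\{X_j-\tfrac x2(X_j^2-\mathbb EX_j^2)\}+\varsigma Z.$$
Linearizing the square root shows that, for $T=T_{ik}$ or $T=T^\circ$, and with $\epsilon=L^Cq^{-2}$,
$$\mathbb P(\Xi_x\le x-\epsilon)-\epsilon\le\mathbb P(T\le x)\le\mathbb P(\Xi_x\le x+\epsilon)+\epsilon.\tag{D.2}$$
By the Berry–Esseen theorem, the sum in $\Xi_x$ gives mass at most $C(\varsigma+1/q)$ to any interval of length $\varsigma$. So $\Xi_x$ has density at most $C(1+\theta/q)$. For $\theta\le qL^K$, this and (D.2) prove the Kolmogorov bound. The range $|x|>L$ follows from monotonicity and Bernstein's inequality. ∎

**Proof of Theorem 4.2 in this range.** The variable $\Xi_x$ has variance $1-x\varkappa_{ik}+O_\prec(q^{-2})$ and third cumulant $\varkappa_{ik}+O_\prec(q^{-2})$. Its characteristic function $\varphi$ satisfies (C.2) for $|t|\le L$, by the same Taylor expansion. The third absolute moments of the non-Gaussian summands total at most $C\ell_3$. The standard Lyapunov bound [17] therefore gives $|\varphi(t)|\le e^{-ct^2}$ for $|t|\le c_2/\ell_3$.

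It remains to treat $c_2/\ell_3\le|t|\le q^2L^{-C_0-2}$. Under condition 1 with $c_0$ small,
$$|\varphi(t)|\le e^{-\varsigma^2t^2/2}\le\exp\{-c/(\theta\ell_3)^2\}\le q^{-2}.$$
Under condition 2 with $c_0$ small, the inequality $1-\cos u\le\|u\|_{\mathbb T}^2/2$ gives
$$\Big(\sum_j\mathbb E\|t(X_j-X_j')\|_{\mathbb T}^2\Big)^{1/2}\ge qL^{-C_0/2},$$
where the $X_j'$ are independent copies. By Minkowski's inequality, adding the quadratic parts of the summands changes the left side by at most $C|t|L/q$. This is less than half the lower bound. Hence $|\varphi(t)|\le\exp(-cq^2L^{-C_0})\le1/n$.

In either case, Esseen's inequality gives the one-term Edgeworth expansion of $\Xi_x$ with error $L^Cq^{-2}$. Evaluating it in (D.2), as in Step 4, gives (4.1). The claim about $\widehat\varkappa_{ik}$ is in Lemma B.1. ∎

**Proof of Corollary 4.4.** Here $X_j=H_{ij}$, $\mathcal V_{ij}=-1/n$ and $H_{ij}^2-1/n=(1-2p)H_{ij}/q$. Direct computation gives $q^2\varsigma^2=\varpi\{1+O(1/n)\}$. Let $N=\sum_jB_{ij}$, which is binomial. For $|x|\le L$, the events in (D.2) take the form
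$$N\le y(x)-\sqrt\varpi\,Z+O_\prec(1/q).$$

Uspensky's expansion [19, Chapter VII] holds uniformly in $n,p,y$ for $q^2\ge25$. With $\xi=(y-np)/q$, and $\{y\}$ the fractional part of $y$, it states that
$$\mathbb P(N\le y)=\Phi(\xi)+\frac{\phi(\xi)}q\Big[\frac{(1-2p)(1-\xi^2)}6+\frac12-\{y\}\Big]+O(q^{-2}).$$
This is the uniform binomial form of Esseen's lattice expansion [18].

Substitute $y=y(x)-\sqrt\varpi Z$ and average over $Z$. The smooth terms give
$$\Phi(x)+\phi(x)(1-2p)(2x^2+1)/(6q)+O(L^Cq^{-2}).$$
The Fourier series $\frac12-\{y\}=\sum_{l\ge1}\sin(2\pi ly)/(\pi l)$ gives the stated oscillating term. The averaged series has derivative at most $C\varpi^{-1/2}\le CL^K$ in $y$. The $O_\prec(1/q)$ shift therefore costs only $L^Cq^{-2}$. Monotonicity covers $|x|>L$. ∎
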